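# Sharp treewidth bounds for supports of non-piercing subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raman and Singh proved that two non-piercing families in a graph of treewidth $t$ have an intersection support of treewidth $2^{O(2^t)}$, and conjectured a single-exponential bound. We prove the bound $2W-1$, where $W=\binom{t+1}{\lfloor (t+1)/2\rfloor}=\Theta(2^t/\sqrt t)$. It is exactly optimal for even $t\ge2$ and within $2$ of optimal for odd $t\ge 3$, already for primal supports. For dual supports we determine the optimal bound for every $t\ge2$.

## 1. Introduction

Let $G=(V,E)$ be a finite graph. A family $\mathcal F$ of nonempty subsets of $V$ is *non-piercing* if $G[F]$ and $G[F\setminus F']$ are connected for all $F,F'\in\mathcal F$. The empty graph counts as connected.

Let $\mathcal H$ and $\mathcal K$ each be non-piercing. An *intersection support* is a graph with vertex set $\mathcal H$ in which
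$$\mathcal H_K=\{H\in\mathcal H:H\cap K\ne\emptyset\}$$
induces a connected subgraph for every $K\in\mathcal K$. It is a *primal support* when $\mathcal H$ consists of singletons, called terminals. It is a *dual support* when $\mathcal K$ consists of all singletons.

Let $\mathsf p(t)$, $\mathsf d(t)$ and $\mathsf i(t)$ be the least integers such that every instance with $\operatorname{tw}(G)\le t$ has, respectively, a primal, dual or intersection support of at most that treewidth. Thus $\mathsf p(t),\mathsf d(t)\le \mathsf i(t)$.

### Previous results

Raman and Ray [3] constructed planar supports for non-piercing regions in the plane. Raman and Singh studied host graphs of bounded genus [4] and bounded treewidth [1, 2]. To our knowledge, the best previous bounds are those of [1]:

| | lower bound | upper bound |
|---|---|---|
| $\mathsf p(t)$ | $2^{\lfloor t/2\rfloor}/\sqrt t$ | $2^{t+2}+t$ |
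| $\mathsf d(t)$ | $2^{\lfloor t/2\rfloor}/\sqrt t$ | $2^{4(t+1)}$ |
| $\mathsf i(t)$ | $2^{\lfloor t/2\rfloor}/\sqrt t$ | $2^{2^{t+4}+4(t+1)}$ |

The paper [1] leaves three questions about these quantities:

1. Is $\mathsf i(t)=2^{O(t)}$?
2. Can the exponent $4t$ for $\mathsf d(t)$ be reduced to $t$? (The earlier version [2] announces $O(2^t)$, but [1] lists this as open.)
3. Do hosts of treewidth $2$ always admit supports of treewidth $2$?

### New result

**Theorem 1.** *Let $t\ge2$ and $W=\binom{t+1}{\lfloor (t+1)/2\rfloor}$.*

- *If $t$ is even, then $\mathsf d(t)=W-1$ and $\mathsf p(t)=\mathsf i(t)=2W-1$.*
- *If $t$ is odd, then $\mathsf d(t)=W-2$ and $2W-3\le \mathsf p(t)\le \mathsf i(t)\le 2W-1$.*

Since $W\sim\sqrt{8/\pi}\cdot 2^t/\sqrt t$, this improves all six entries of the table. Questions 1 and 2 have positive answers. The answer to Question 3 is $\mathsf d(2)=2$ but $\mathsf p(2)=\mathsf i(2)=5$. We do not close the additive gap of $2$ for $\mathsf p(t)$ and $\mathsf i(t)$ when $t$ is odd.

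From [1] we take the separation property (1) below, the idea of carrying terminals of inclusion-minimal sets through a tree decomposition, and the use of middle-level subsets in lower bounds. Two further devices have counterparts in the work of Dalal and Raman on rectangles [5]: attaching a covered set to two adjacent sets, and replacing a witness point by a set containing it.

The double exponential in [1] comes from applying the dual construction to a decomposition already enlarged by the primal construction. We make all choices on the original decomposition. At each bag we keep one set for each *maximal* trace of $\mathcal H$, and two sets for each *minimal* relevant trace of $\mathcal K$. These traces form antichains on disjoint parts of the bag, so Sperner's theorem bounds their number. The main work is to make the choices consistent between bags.

## 2. Preliminaries

Put $w(0)=0$ and $w(n)=\binom n{\lfloor n/2\rfloor}$ for $n\ge1$, so that $W=w(t+1)$. By Sperner's theorem [6], $w(n)$ is the maximum size of an antichain of nonempty subsets of an $n$-set. For $n\geq 2$, equality holds only for the family of all $k$-subsets, with $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. Taking unions of antichains on disjoint ground sets gives
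$$w(a)+w(b)\le w(a+b).$$
In particular, $w$ is strictly increasing.

A *cut* consists of a *separator* $X\subseteq V$ and a partition of $V\setminus X$ into *parts*, possibly empty, with no edge between different parts. The *trace* of a set $F$ on $X$ is $F\cap X$. For members $F,F'$ of one non-piercing family,
$$F\cap X\subseteq F'\quad\Longrightarrow\quad F\setminus F'\text{ lies in a single part}, \tag{1}$$
because $F\setminus F'$ is connected and avoids $X$.

Adding vertices and edges to $G$ preserves the non-piercing property. For the upper bounds we may therefore assume that $G$ is a $t$-tree: it arises from $K_{t+1}$ by repeatedly adding a vertex joined to a $t$-clique.

Let $T$ be the graph whose *nodes* are the cliques of $G$ of size $t$ or $t+1$, with two nodes adjacent when one contains the other. By induction on the construction of $G$, this is a tree, and it is a tree decomposition with each node as its own bag. Write $T_v$ for the subtree of nodes containing $v$. The nodes meeting any connected vertex set also form a subtree.

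For adjacent nodes $X,Y$, let $V_{XY}$ be the set of vertices $v$ such that $T_v$ lies in the component of $T-X$ containing $Y$. We call it the *branch* at $X$ towards $Y$. We use two kinds of cuts:

- The cut $X$ has separator $X$, and its parts are the branches at $X$.
- The cut $XY$ has separator $X$, *far part* $V_{XY}$, and *near part* $L_{XY}=V\setminus(X\cup V_{XY})$.

The cuts $XY$ and $YX$ are different. If $A\subset B$ are adjacent nodes, then the parts of the cut $AB$ are $V_{AB}$ and $V_{BA}$.

Call the vertices of $U=\bigcup\mathcal H$ *blue*.

## 3. Dual supports

Number the vertices of $G$. For a node $X$, list the vertices $v$ by increasing distance from $X$ to $T_v$ in $T$, breaking ties by number. For distinct $H,H'\in\mathcal H$, write $H<_XH'$ if

- $H\cap X\subseteq H'$, and
- the first vertex of $H\triangle H'$ in this list belongs to $H'$.

The second condition is a lexicographic total order, so $<_X$ is a strict partial order. Let $\mathcal P_X$ be the set of its maximal elements that meet $X$, and put $\mathcal P=\bigcup_X\mathcal P_X$.

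The vertices of $X$ come first in the list. Hence $\mathcal P_X$ consists of exactly one set for each inclusion-maximal nonempty trace of $\mathcal H$ on $X$. In particular, it covers $X\cap U$, and
$$|\mathcal P_X|\le w(|X\cap U|). \tag{2}$$

**Lemma 2.** *If $H\in\mathcal P_X$ and $H<_YH'$, then $H\setminus H'$ is a nonempty subset of the branch at $Y$ in the direction of $X$. Consequently, for each $H\in\mathcal P$, the nodes $X$ with $H\in\mathcal P_X$ form a subtree.*

*Proof.* If $H\subseteq H'$, then $H<_XH'$, which is impossible. So by (1), $H\setminus H'$ is a nonempty subset of one branch at $Y$. Suppose this is not the branch in the direction of $X$. Then $H\cap X\subseteq H'$.

Let $a\in H'\setminus H$ be the first vertex of $H\triangle H'$ in the list for $Y$. Moving from $Y$ to $X$ increases the distance to $T_v$ by exactly $\operatorname{dist}_T(X,Y)$ for each $v\in H\setminus H'$. It increases the distance to $T_a$ by at most this amount. Thus $a$ still precedes all of $H\setminus H'$, and $H<_XH'$, a contradiction.

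Now let $H\in\mathcal P_X\cap\mathcal P_{X'}$, and let $Y$ lie strictly between $X$ and $X'$. Then $H$ meets $Y$. If $H\notin\mathcal P_Y$, choose $H'$ with $H<_YH'$. The nonempty set $H\setminus H'$ would be contained in two different branches at $Y$, which is impossible. ∎

Let $A\subset B$ be adjacent nodes and let $P\in\mathcal P_A$. Some $P^+\in\mathcal P_B$ contains $P\cap B$, and maximality gives $P^+\cap A=P\cap A$. Since $|B\setminus A|=1$, no other member of $\mathcal P_B$ has this trace on $A$. We call $P^+$ the *partner* of $P$ at $B$. The map $P\mapsto P^+$ is injective and fixes $\mathcal P_A\cap\mathcal P_B$.

Define a graph $Q_0$ on $\mathcal P$ as follows. For each node $X$, join two members of $\mathcal P_X$ if they have a common vertex in $X$. Also join each set to each of its partners other than itself.

**Lemma 3.**

*(a) For each $v\in V$, the members of $\mathcal P$ containing $v$ induce a connected subgraph of $Q_0$.*

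*(b) Each $H\in\mathcal H$ is contained in the union of two equal or adjacent vertices of $Q_0$.*

*Proof.* (a) For $X\in T_v$, the members of $\mathcal P_X$ containing $v$ form a clique. Partners connect these cliques along $T_v$, so their union is connected.

Let $P\in\mathcal P$ be any other set containing $v$. We connect it to this union by induction on the distance from $\{X:P\in\mathcal P_X\}$ to $T_v$. Let $XY$ be the first edge of the shortest path between these subtrees. Then $P$ meets $Y$ and $P\notin\mathcal P_Y$, so $P<_YP'$ for some $P'\in\mathcal P_Y$. By Lemma 2, $P\setminus P'\subseteq V_{YX}$. Since $v\notin V_{YX}$, we have $v\in P'$. It suffices to connect $P$ to $P'$ through sets containing $v$.

If $X\subset Y$, then $P'$ is the partner of $P$. If $Y\subset X$, let $P''$ be the partner of $P'$ at $X$; we may assume $P''\neq P$. Since $\emptyset\ne P\cap Y\subseteq P''$, the sets $P$ and $P''$ are adjacent. Their traces on $X$ are incomparable, so $P\setminus P''$ meets $X\setminus Y$. By (1) it lies in $V_{YX}$. Hence $v\in P''$, and $P,P'',P'$ gives the connection.

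(b) Suppose the claim fails for $H$. At every node $X$ meeting $H$, choose $P(X)\in\mathcal P_X$ containing $H\cap X$. Then $H\setminus P(X)$ is a nonempty subset of a branch $V_{XY}$. Let $X$ point to $Y$, which also meets $H$.

Since $T$ is a finite tree, some adjacent nodes $A\subset B$ point to each other. For $P=P(A)$ and $P'=P(B)$, we have
$$H\setminus P\subseteq V_{AB},\qquad H\setminus P'\subseteq V_{BA}.$$
Let $P^+$ be the partner of $P$ at $B$. By (1), $H\setminus P^+$ lies in $V_{BA}$ or in $V_{AB}$. In the first case $H\subseteq P\cup P^+$. In the second case $H\subseteq P'\cup P^+$, and these two sets are equal or adjacent because both contain $H\cap A\neq\emptyset$. Either case is a contradiction. ∎

Extend $Q_0$ to a graph $Q^*$ on $\mathcal H$ by joining each $H\notin\mathcal P$ to the one or two sets given by Lemma 3(b). By Lemma 3, $Q^*$ is a dual support. Each new vertex is attached to a clique of size at most two, so $\operatorname{tw}(Q^*)\le\max\{2,\operatorname{tw}(Q_0)\}$.

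**Proof of the upper bounds on $\mathsf d(t)$.** Give each node $X$ the bag $\mathcal P_X$. Subdivide each edge $A\subset B$ of $T$ as follows. Starting from $\mathcal P_A$, take the sets $P\in\mathcal P_A\setminus\mathcal P_B$ one at a time. Add $P^+$ and then delete $P$, recording each intermediate family as a bag.

These bags have size at most $w(t)+1\le W$, and the process ends with $\{P^+:P\in\mathcal P_A\}\subseteq\mathcal P_B$. By Lemma 2, we obtain a tree decomposition of $Q_0$. Since $W\ge3$, it follows that $\mathsf d(t)\le W-1$.

Now let $t=2k-1\ge3$. Then $W\geq 6$ and $w(t)+1=W/2+1\le W-1$. So a bag of size $W$ must be some $\mathcal P_B$ whose traces are all the $k$-subsets of a $2k$-set $B$. Choose $P,P'\in\mathcal P_B$ with complementary traces, and replace this bag by the two adjacent bags $\mathcal P_B\setminus\{P\}$ and $\mathcal P_B\setminus\{P'\}$. These cover all the edges of $Q_0$ defined at $B$.

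For a neighbour $A=B\setminus\{v\}$, the maximal traces on $A$ are its $k$-subsets. Thus no partner at $B$ of a member of $\mathcal P_A$ contains $v$. Attach the path coming from $A$ to the bag that omits whichever of $P,P'$ contains $v$. The result is again a tree decomposition. Splitting all bags of size $W$ in this way gives $\mathsf d(t)\le W-2$. ∎

## 4. Blocking the members of $\mathcal K$

### 4.1 Types and cores

Fix a cut $c$ with separator $X$. A set $K\in\mathcal K$ *visits* a part if it contains a blue vertex of that part. Its *itinerary* is the set of parts it visits. It *crosses* $c$ if it visits at least two parts and has no blue vertex in $X$.

A *type* of $c$ is an inclusion-minimal trace on $X$ of a crossing set. Let $\mathcal S(c)$ be the set of types. Every crossing set contains a type. Types are nonempty because members of $\mathcal K$ are connected, so
$$|\mathcal S(c)|\le w(|X\setminus U|). \tag{3}$$

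For a type $S$, let $\mathcal K(c,S)$ be the family of crossing sets with trace $S$. A *core* of type $S$ in a part $R$ is an inclusion-minimal member of
$$\{K\cap R: K\in\mathcal K(c,S),\ K\text{ visits }R\}.$$
Cores may contain non-blue vertices. Let $D(c,S,R)$ be the set of blue vertices lying in at least one such core. For the cut $XY$, write $D^{\rm near}_{XY}(S)$ and $D^{\rm far}_{XY}(S)$ for these sets in its two parts. Both are nonempty.

A pair of blue vertices *blocks* a set $S$ if every $K\in\mathcal K$ with $S\subseteq K$ contains one of the two vertices. Property (1) gives:

> **(B)** If $K\in\mathcal K$ contains blue vertices $u,u'$ in different parts of a cut with separator $X$, then $\{u,u'\}$ blocks $K\cap X$.

**Lemma 4.** *Let $I$ be inclusion-minimal among the itineraries of members of $\mathcal K(c,S)$. Let $R,R'\in I$ be distinct, and let $u\in D(c,S,R)$ and $u'\in D(c,S,R')$. Then some member of $\mathcal K(c,S)$ with itinerary $I$ contains $u$ and $u'$. In particular, $\{u,u'\}$ blocks $S$.*

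*Proof.* Choose $K^*,K,K'\in\mathcal K(c,S)$ such that $K^*$ has itinerary $I$, $K\cap R$ is a core containing $u$, and $K'\cap R'$ is a core containing $u'$. If $K^*$ contains both vertices, we are done. By symmetry, assume $u'\notin K^*$.

By (1), $K'\setminus K^*\subseteq R'$. So the itinerary of $K'$ is contained in $I$, and therefore equals $I$. If $u\in K'$, we are done.

Otherwise $K\setminus K'\subseteq R$, so $K$ also has itinerary $I$. Now $K$ visits $R'$ and $K\cap R'\subseteq K'\cap R'$. Minimality of the core gives equality, so $u,u'\in K$. ∎

For a two-part cut there is only one possible itinerary. Hence any vertex of $D^{\rm near}_{XY}(S)$ and any vertex of $D^{\rm far}_{XY}(S)$ together block $S$.

A set crosses $XY$ exactly when it crosses $X$ and visits $V_{XY}$. This gives:

> **(C)** Every type of $XY$ contains a type of $X$. If $S\in\mathcal S(X)$ and some member of $\mathcal K(X,S)$ visits $V_{XY}$, then $S\in\mathcal S(XY)$ and $D^{\rm far}_{XY}(S)=D(X,S,V_{XY})$.

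The next two lemmas let us reuse blocking vertices, first through a node and then across an edge.

**Lemma 5.** *Let $S\in\mathcal S(X)$, let $I$ be a minimal itinerary in $\mathcal K(X,S)$, and let $V_{XY},V_{XY'}\in I$ be distinct. Then $D^{\rm far}_{XY'}(S)\subseteq D^{\rm near}_{XY}(S)$.*

*Proof.* For each $K\in\mathcal K(X,S)$ with itinerary $I$, choose $\widehat K\in\mathcal K(XY,S)$ such that $\widehat K\cap L_{XY}$ is a core contained in $K$. The itinerary of $\widehat K$ at the cut $X$ is contained in $I$, so it equals $I$.

Let $u\in D^{\rm far}_{XY'}(S)$, and choose $K'\in\mathcal K(X,S)$ such that $K'\cap V_{XY'}$ is a core containing $u$. It suffices to find a set $\widehat K$ containing $u$.

Take any $K$ with itinerary $I$. If $u\notin\widehat K$, then $K'\setminus\widehat K\subseteq V_{XY'}$ by (1), so $K'$ has itinerary $I$. Then $\widehat{K'}$ visits $V_{XY'}$, and its intersection with that branch is contained in the core $K'\cap V_{XY'}$. The two are equal by minimality, so $u\in\widehat{K'}$. ∎

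**Lemma 6.** *Let $S\in\mathcal S(XY)$. Either $D^{\rm far}_{XY}(S)$ meets $Y$, or some $S'\in\mathcal S(YX)$ satisfies*
$$D^{\rm near}_{YX}(S')\subseteq D^{\rm far}_{XY}(S).$$
*If $Y\subset X$, then $S$ contains a type of $YX$, and every such type can serve as $S'$.*

*Proof.* Put $L=L_{XY}$ and $R=L_{YX}$. Then $L$, $X\cup Y$ and $R$ partition $V$, and
$$V_{XY}=R\cup(Y\setminus X),\qquad V_{YX}=L\cup(X\setminus Y).$$
Thus a set with no blue vertex in $X\cup Y$ crosses $XY$ if and only if it crosses $YX$.

Assume that $D^{\rm far}_{XY}(S)$ misses $Y$; this is automatic if $Y\subset X$. Choose $K\in\mathcal K(XY,S)$ such that $K\cap V_{XY}$ is a core. Then $K$ has no blue vertex in $X\cup Y$, so it crosses $YX$. Let $S'$ be any type of $YX$ contained in $K\cap Y$. If $Y\subset X$, then $K\cap Y=S\cap Y$, so the argument below also proves the last assertion.

Let $u\in D^{\rm near}_{YX}(S')$, and choose $K'\in\mathcal K(YX,S')$ such that $K'\cap R$ is a core containing $u$. If $u\in K$, we are done. Otherwise $K'\setminus K\subseteq R$ by (1). So $K'$ has no blue vertex in $X\cup Y$, and $K'\cap X\subseteq S$. By minimality of $S$, we have $K'\in\mathcal K(XY,S)$.

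Choose $K''\in\mathcal K(XY,S)$ such that $K''\cap V_{XY}$ is a core contained in $K'$. Then $K''\setminus L\subseteq K'$. So $K''$ has no blue vertex in $X\cup Y$, and $K''\cap Y\subseteq S'$. By minimality of $S'$, we have $K''\in\mathcal K(YX,S')$.

Finally, minimality of the core $K'\cap R$ gives $K''\cap R=K'\cap R$. Thus $u$ lies in the core $K''\cap V_{XY}$. ∎

### 4.2 Consistent choices

**Proposition 7.** *One can choose a set $Z_X\subseteq U\setminus X$ for each node $X$ and, for each cut $XY$ and type $S\in\mathcal S(XY)$, two vertices and a pair*
$$n_{XY}(S)\in D^{\rm near}_{XY}(S),\qquad f_{XY}(S)\in D^{\rm far}_{XY}(S),\qquad J_{XY}(S)\subseteq Z_X,$$
*with the following properties.*

*(a) $|Z_X|\le2|\mathcal S(X)|$.*

*(b) The pair $J_{XY}(S)$ blocks $S$ and contains $n_{XY}(S)$. Also $J_{XY}(S)\cap V_{XY}\subseteq\{f_{XY}(S)\}$.*

*(c) Every vertex of $Z_X\cap V_{XY}$ belongs to some $J_{XY}(S)$.*

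*(d) Each $f_{XY}(S)$ lies in $Y$ or equals some $n_{YX}(S')$.*

*(e) If $|\mathcal S(XY)|=W$, there are distinct types $S_1,S_2$ with $f_{XY}(S_1)=f_{XY}(S_2)$ and*
$$\Big|\{f_{XY}(S_1)\}\cup\bigcup_{S}J_{XY}(S)\Big|\le2W.$$

Property (e) is needed only to improve the final bound from $2W$ to $2W-1$.

*Proof.* For every node $X$ and type $S\in\mathcal S(X)$, fix a minimal itinerary $I_X(S)$ in $\mathcal K(X,S)$. Also fix two neighbours $Y_1,Y_2$ of $X$ whose branches belong to $I_X(S)$, and call them the *exits* of $S$. In terms of the vertices $f$ chosen below, put
$$Z_X(S)=\{f_{XY_1}(S),f_{XY_2}(S)\},\qquad Z_X=\bigcup_{S\in\mathcal S(X)}Z_X(S).$$
By (C) and Lemma 4, $Z_X(S)$ is defined and blocks $S$. For $S\in\mathcal S(XY)$ we use two rules.

*Far rule.* If $D^{\rm far}_{XY}(S)$ meets $Y$, choose $f_{XY}(S)$ in the intersection. Otherwise take $S'$ from Lemma 6 and put $f_{XY}(S)=n_{YX}(S')$.

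*Near rule.* Choose a type $S_0\subseteq S$ of $X$, and put $J_{XY}(S)=Z_X(S_0)$. This pair blocks $S$.

- If $Y$ is an exit of $S_0$, then $S_0=S$ by (C). Put $n_{XY}(S)=f_{XY'}(S)$, where $Y'$ is the other exit. This is allowed by Lemma 5.
- Otherwise the pair lies in $L_{XY}$. Take $K\in\mathcal K(XY,S)$ such that $K\cap L_{XY}$ is a core. Since the pair blocks $S$, one of its vertices belongs to $K$. Choose that vertex as $n_{XY}(S)$.

The rules are not circular. The vertices $n_{XY}(\cdot)$ depend only on the vertices $f_{XY'}(\cdot)$ with $Y'\ne Y$, and these depend only on $n_{Y'X}(\cdot)$. So $n_{XY}$ is defined by induction on the number of nodes on the $X$-side of the edge $XY$.

Properties (a), (b) and (d) follow directly. For (c), a vertex of $Z_X\cap V_{XY}$ lies in $Z_X(S)$ for a type $S$ having $Y$ as an exit. Then $S\in\mathcal S(XY)$ and $J_{XY}(S)=Z_X(S)$.

We now refine the choices to obtain (e). Fix a cyclic order on every node of size $t+1$. Suppose $|\mathcal S(XY)|=W$. By (3) and Sperner's theorem, $|X|=t+1$ and $\mathcal S(XY)=\binom Xk$ for some $1\le k\le t$. Write $Y=X\setminus\{v\}$.

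Let $S_1$ consist of $v$ and the next $k-1$ vertices in the cyclic order. Let $S_2$ consist of the $k$ vertices following $v$. Then $S_1\cap Y\subseteq S_2$. By the last assertion of Lemma 6, we may use the same $S'$ for both in the far rule. Hence $f_{XY}(S_1)=f_{XY}(S_2)$. For the inequality in (e), there are three cases.

*Case 1: $\mathcal S(X)\ne\binom Xk$.* Every $k$-subset contains a type of $X$, and these types form an antichain. So some type of $X$ has fewer than $k$ elements. Use it as $S_0$ for two different $k$-sets. Then two of the $W$ pairs $J_{XY}(S)$ coincide.

*Case 2: $\mathcal S(X)=\binom Xk$ and $V_{XY}\in I_X(S_2)$.* Choose $Y$ at the outset as one of the exits of $S_2$. These requirements do not conflict: here $k$ is determined by $X$, and different neighbours $Y$ give different sets $S_2$. Now $f_{XY}(S_1)=f_{XY}(S_2)\in J_{XY}(S_2)$.

*Case 3: $\mathcal S(X)=\binom Xk$ and $V_{XY}\notin I_X(S_2)$.* By Lemma 4, some $K'\in\mathcal K(X,S_2)$ contains $Z_X(S_2)$ and does not visit $V_{XY}$. Put $u=n_{XY}(S_1)$, and take $K\in\mathcal K(XY,S_1)$ containing $u$.

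We have $K\cap Y\subseteq K'$, and $K\setminus K'$ meets $V_{XY}$. Since $Y\subset X$, the set $V_{XY}$ is a part of the cut $YX$. So (1) gives $K\setminus K'\subseteq V_{XY}$, and therefore $u\in K'$.

Choose $z\in Z_X(S_2)$ in a different branch at $X$ from $u$. By (B), the pair $\{u,z\}\subseteq Z_X\cap L_{XY}$ blocks $S_2$. Use this pair as $J_{XY}(S_2)$, and choose $n_{XY}(S_2)$ from it as in the second case of the near rule. This choice still depends only on vertices $f_{XY'}(\cdot)$ with $Y'\ne Y$. It preserves (a)–(d), because $Y$ is not an exit of $S_2$. Now $J_{XY}(S_1)$ and $J_{XY}(S_2)$ share $u$.

In each case the inequality in (e) follows. ∎

## 5. Intersection supports

We now prove $\mathsf i(t)\le2W-1$.

### The construction

Form a tree $T'$ by subdividing $T$. First put a *midpoint* on each edge. Then, for each ordered pair $X,Y$ of adjacent nodes, list the types of $XY$ as $S_1,\dots,S_m$. If $m=W$, start with the two types from Proposition 7(e). Turn the half-edge from $X$ to the midpoint into a path
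$$X=x_0,\ x_1,\ \dots,\ x_m,\ x_{m+1}=\text{midpoint}.$$
On this path, abbreviate $n_{XY}(S_i)$, $f_{XY}(S_i)$ and $J_{XY}(S_i)$ to $n_i$, $f_i$ and $J_i$.

Assign a set $\tau(x)$ of blue vertices, called *tokens*, to each node of $T'$. Put $\tau(X)=Z_X$ and
$$\tau(x_j)=\bigcup_{i\le j}\{n_i,f_i\}\ \cup\ \bigcup_{i\ge j}J_i\qquad(1\le j\le m).$$
The tokens of the midpoint are all the near and far vertices chosen for $XY$ and for $YX$.

For every node $X$ of $T$ and blue vertex $u\in X$, fix $h(X,u)\in\mathcal P_X$ containing $u$. The *home* of a token $u\in\tau(x)$ is the node $X^*$ of $T_u$ nearest to $x$ in $T'$. It is unique, since $x$ lies outside the subdivision of $T_u$. The *label* of the token is $h(X^*,u)$.

The bag $\beta(x)$ consists of the labels of the tokens at $x$, together with

- $\mathcal P_X$, if $x\in\{x_0,\dots,x_m\}$;
- $\mathcal P_X\cup\mathcal P_Y$, if $x$ is the midpoint of $XY$.

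Let $Q_1$ be the graph on $\mathcal P$ obtained by making every bag a clique. It contains $Q_0$. Our support is $Q=Q_1\cup Q^*$.

### The bags form a tree decomposition of $Q_1$

If labels are ignored, each member of $\mathcal P$ occupies a subtree by Lemma 2. It therefore suffices to show that the label of a token occurs in every bag on the way to the token's home. We check one step at a time, using Proposition 7.

- A token $u\in Z_X$ lies in some branch $V_{XY}$. By (c), it is a token of the node $x_1$ on that half-edge.
- Let $u\in\tau(x_j)$ with $1\le j\le m$. If $u\in L_{XY}$, then $u\in\tau(x_{j-1})$, because $n_j\in J_j\subseteq Z_X$. If $u\in V_{XY}$, then $u\in\tau(x_{j+1})$, because $J_j\cap V_{XY}\subseteq\{f_j\}$.
- Let $u$ be a token at the midpoint of $XY$. If $u\notin X\cup Y$, then by (d) it is a chosen near vertex of $XY$ or $YX$. It is therefore a token at the next node towards its home. If $u\in X\cup Y$, then its home is $X$ or $Y$, say $Y$. Its label belongs to $\mathcal P_Y$, which is contained in every remaining bag on the way to $Y$.

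Moving towards the home does not change the home or the label. This proves the claim.

### Every bag has size at most $2W$

At a midpoint, tokens in $X\cup Y$ contribute no additional labels, and all other tokens are chosen near vertices. By (2), (3) and superadditivity of $w$, the bag has size at most
$$|\mathcal P_X|+|\mathcal S(XY)|+|\mathcal P_Y|+|\mathcal S(YX)|\le w(|X|)+w(|Y|)\le2W.$$

For the other bags, put $b=|X\cap U|$ and $r=|X\setminus U|$. We have $|Z_X|\le2w(r)$ and $m\le w(r)$. Since $n_j\in J_j$, we also have $|\tau(x_j)|\le2m+1$ for $1\le j\le m$. If $b\ge1$, each bag therefore has size at most
$$w(b)+2w(r)+1\le2w(b)+2w(r)\le2W.$$

If $b=0$, then $\mathcal P_X=\emptyset$, and the only remaining case is $m=W$ with $1\le j\le m$. For $j=1$, the bound is the inequality in Proposition 7(e). For $j\ge2$, the coincidence $f_1=f_2$ gives $|\tau(x_j)|\le2m$.

Thus $\operatorname{tw}(Q_1)\le2W-1$. The graph $Q$ arises from $Q_1$ by attaching vertices to cliques of size at most two, so $\operatorname{tw}(Q)\le2W-1$.

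### The graph $Q$ is a support

Let $K\in\mathcal K$ with $\mathcal H_K\ne\emptyset$. Let $T'_K$ be the smallest subtree of $T'$ containing the nodes of $T_u$ for all $u\in K\cap U$. We claim that the two bags of each edge $x_jx_{j+1}$ of $T'_K$ share a member of $\mathcal H_K$. Suppose this edge lies on the half-edge from $X$ towards $Y$.

If $K\cap X$ contains a blue vertex $u$, then both bags contain $h(X,u)$. Otherwise, by the definition of $T'_K$, the set $K$ visits both parts of $XY$. So it crosses $XY$ and contains a type $S_i$.

If $i\le j$, both token sets contain $\{n_i,f_i\}$. If $i>j$, both contain $J_i$. Each of these pairs blocks $S_i$. Hence some $u\in K$ is a token at both nodes. Its label is the same at both and contains $u$, which proves the claim.

Since bags are cliques, the members of $\mathcal H_K$ occurring in bags of $T'_K$ lie in one component of $Q[\mathcal H_K]$.

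Finally, take any $H\in\mathcal H_K$, a vertex $u\in H\cap K$, and a node $X\in T_u$. The dual support $Q^*$ joins $H$ to $h(X,u)\in\beta(X)$ through sets containing $u$. All these sets belong to $\mathcal H_K$. Therefore $Q[\mathcal H_K]$ is connected. ∎

**Remark.** Types, cores and itineraries are read off from members of $\mathcal K$, and no step enumerates all subsets of a bag. Given a tree decomposition of width $t<|V|$, both constructions run in time polynomial in the input size, with no exponential dependence on $t$.

## 6. Lower bounds

Let $B$ be a clique on $t+1$ vertices, let $k=\lfloor(t+1)/2\rfloor$, and let $\mathcal M=\binom Bk$. Thus $|\mathcal M|=W$. Call distinct $S,S'\in\mathcal M$ *compatible* if $S\cup S'\ne B$. For even $t$, all pairs are compatible. For odd $t$, all pairs except complementary ones are compatible.

### Dual supports

For each compatible pair $\{S,S'\}$, add a vertex $x_{\{S,S'\}}$ adjacent to $S\cup S'$. Its neighbourhood is a clique of size at most $t$, so the host has treewidth $t$. For $S\in\mathcal M$, put
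$$H_S=S\cup\{x_{\{S,S'\}}:S'\text{ is compatible with }S\}.$$

Every vertex of $S$ is adjacent to all other vertices of $H_S$. For $S'\neq S$, the difference $H_S\setminus H_{S'}$ contains such a vertex. So the family is non-piercing.

The vertex $x_{\{S,S'\}}$ lies only in $H_S$ and $H_{S'}$, which forces them to be adjacent in every dual support. Such a support has minimum degree at least $W-1$ for even $t$, and at least $W-2$ for odd $t$. Treewidth is at least minimum degree, so the lower bounds on $\mathsf d(t)$ follow.

### Primal supports

**The host.** For each $g=(v,j)\in B\times\{1,2,3\}$, add a new clique
$$A^g=\{a^g:a\in B\setminus\{v\}\}$$
and all edges $aa^g$. For $S\in\mathcal M$, let $\Gamma_S=(B\setminus S)\times\{1,2,3\}$. For each $g\in\Gamma_S$, add a terminal $u^g_S$ adjacent to all of $A^g$. These are the only terminals.

The host has treewidth $t$. Indeed, for $g=(v,j)$, write $B\setminus\{v\}=\{a_1,\dots,a_t\}$ and attach to the bag $B$ the path of bags
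$$\{a_1^g,\dots,a_i^g,\ a_i,\dots,a_t\},\qquad i=1,\dots,t.$$
Then attach the bags $A^g\cup\{u^g_S\}$ to the last bag of this path.

**The family.** For $g\in\Gamma_S$, define the *arm* $C^g_S=\{a^g:a\in S\}\cup\{u^g_S\}$. For each $S\in\mathcal M$, put the following sets in $\mathcal K$, and say that they have *index* $S$:
$$K_{S,g}=S\cup\bigcup_{g'\in\Gamma_S\setminus\{g\}}C^{g'}_S\qquad(g\in\Gamma_S),$$
$$M^g_{S,S'}=C^g_S\cup\{u^g_{S'}\}\qquad(S'\ne S,\ g\in\Gamma_S\cap\Gamma_{S'}).$$
All these sets are connected. We check that their differences are connected too.

Suppose $K$ and $K'$ have different indices $S$ and $S'$, and choose $a\in S\setminus S'$. The vertices of $K$ that are $a$ or copies of $a$ form a connected set dominating $K$. None of them lies in $K'$. So $K\setminus K'$ is connected.

Suppose $K$ and $K'$ have the same index $S$. Then $K\setminus K'$ is empty, a single terminal, a single arm, a whole set $M^g_{S,S'}$, or the union of $S$ with some of its arms. Each of these is connected. Thus $\mathcal K$ is non-piercing.

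**The treewidth of a support.** Let $Q$ be any primal support, and put $R_S=\{u^g_S:g\in\Gamma_S\}$. These $W$ sets are pairwise disjoint, and each has at least three elements. Call a set $R_S\setminus\{u\}$, with $u\in R_S$, an *$S$-piece*.

The sets $K_{S,g}$ force every piece to be connected in $Q$. Any two $S$-pieces intersect. If $S$ and $S'$ are compatible, the sets $M^g_{S,S'}$ force three disjoint edges between $R_S$ and $R_{S'}$. Hence every $S$-piece is joined by an edge to every $S'$-piece. Finally, a set meeting every $S$-piece must contain at least two vertices of $R_S$.

A *bramble* is a family of connected vertex sets, any two of which intersect or are joined by an edge. We use the following fact from Seymour and Thomas [7]: if every set meeting all members of a bramble has at least $q$ vertices, then the graph has treewidth at least $q-1$.

For even $t$, all the pieces form a bramble. Meeting them requires $2W$ vertices, so $\operatorname{tw}(Q)\ge2W-1$.

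For odd $t$, fix $b\in B$ and take

- all $S$-pieces with $b\in S$;
- all unions of an $S$-piece and an $S'$-piece, where $S\ne S'$ and $b\notin S\cup S'$.

Two distinct sets that both contain $b$, or both avoid $b$, are compatible. Also, a set containing $b$ is compatible with at least one of any two distinct sets avoiding $b$. So this family is a bramble. A set meeting all its members contains at least two vertices from all but at most one of the sets $R_S$. It therefore has at least $2W-2$ vertices, and $\operatorname{tw}(Q)\ge2W-3$.

Together with Sections 3 and 5 and the inequality $\mathsf p(t)\le\mathsf i(t)$, this proves Theorem 1. ∎
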